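\documentclass[12pt, a4paper]{amsart}

\usepackage[textwidth=420pt, centering]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ksolv}{K^{\mathrm{solv}}}
\newcommand{\Km}{K^{\langle m\rangle}}
\newcommand{\mf}{\mathrm{m}_f}
\newcommand{\Reg}{\mathcal{R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Avg}{Avg}

\title[Canonical heights in solvable extensions]{The Dynamical Lehmer
Conjecture in solvable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
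Let $f$ be a polynomial over a number field $K$ whose degree drops, by
less than half, modulo a prime of large residue characteristic. Almost
every polynomial of degree at least $3$ has this property. We prove the
Dynamical Lehmer Conjecture for $f$ at all points that are solvable by
radicals over $K$, and we show that the solvable points of bounded
dynamical Mahler measure lie in finitely many backward orbits. The
argument uses tame ramification, an energy inequality, and the minimal
degree of primitive permutation groups.
\end{abstract}

\maketitle

\section{Introduction}

We prove that almost every polynomial of degree at least $3$ satisfies
the Dynamical Lehmer Conjecture on the maximal solvable extension of its
field of definition. We also describe the solvable points that come
within a constant factor of the conjectured bound.

Throughout, $K$ is a number field and
$f = a_dT^d + \dots + a_0 \in K[T]$ has degree $d \ge 2$. We write $f^n$
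for the $n$th iterate of $f$ and $h$ for the absolute logarithmic Weil
height. The \textit{canonical height} of Call and Silverman~\cite{CS93}
is
\[
    \hat h_f(\alpha) = \lim_{n \to \infty} d^{-n} h(f^n(\alpha)),
    \qquad \alpha \in \Kbar.
\]
It is positive exactly when $\alpha$ is \textit{wandering}, that is,
when its forward orbit is infinite. We denote by $\Ksolv$ the union of
the finite solvable Galois extensions of $K$. Its elements are the
numbers that can be expressed by radicals over $K$.

Let $v$ be a place of $K$ above a prime $p > d$. We say that $f$
\textit{degenerates mildly} at $v$ if
\begin{itemize}
    \item[(i.)] the coefficients of $f$ are integral at $v$;
    \item[(ii.)] the degree $e$ of the reduction of $f$ satisfies
    $d/2 < e < d$.
\end{itemize}
We call $f$ \textit{mildly degenerate} if such a place exists. The main
theorem is as follows.

\begin{thm}\label{thm:main}
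If $f \in K[T]$ is mildly degenerate, then there exists
$C = C(K, f) > 0$ such that
\[
    \hat h_f(\alpha) \ge \frac{C}{[K(\alpha) : K]}
\]
for all wandering $\alpha \in \Ksolv$.
\end{thm}

A polynomial in $\ZZ[T]$ of degree $d \ge 3$ is mildly degenerate as
soon as some prime $p > d$ divides $a_d$ but not $a_{d-1}$. Examples are
$5T^3 + T^2$ and $7T^6 + T^5 + 1$. For a given $p$ this condition has
density $(p-1)/p^2$, and the sum of these densities diverges. By the
Chinese Remainder Theorem, Theorem~\ref{thm:main} therefore applies to a
set of integer polynomials of density $1$ in each degree $d \ge 3$.

We deduce Theorem~\ref{thm:main} from a finiteness statement that holds
for more Galois groups. Put
$\mf(\alpha) = [K(\alpha) : K]\,\hat h_f(\alpha)$, the dynamical
analogue of the logarithmic Mahler measure. Let $G(\alpha)$ be the
Galois group of the normal closure of $K(\alpha)/K$. For $m \ge 5$, let
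$\Km$ be the set of $\alpha \in \Kbar$ such that the alternating group
$\Alt(m)$ is not a subquotient of $G(\alpha)$. These sets increase with
$m$ and contain $\Ksolv$.

\begin{thm}\label{thm:finite}
Let $f \in K[T]$ be mildly degenerate, let $m \ge 5$ and let $B > 0$.
There exists a finite set $S \subset \Kbar$ with the following property.
For every $\alpha \in \Km$ with $\mf(\alpha) \le B$, there is $n \ge 0$
such that
\[
    f^n(\alpha) \in S
    \quad\text{and}\quad
    [K(\alpha) : K(f^n(\alpha))] = d^n.
\]
In particular, $\mf$ takes only finitely many values in $[0, B]$ on
$\Km$.
\end{thm}

If $d \in \{3, 4\}$, then the iterated preimages of a wandering
$\beta \in K$ are solvable and satisfy $\mf \le \hat h_f(\beta)$. So the
bound in Theorem~\ref{thm:main} is optimal in these degrees. In most
other degrees, solvable points obey a stronger bound.

\begin{thm}\label{thm:beyond}
Suppose that $f \in K[T]$ degenerates mildly with $e = d - 1$ at some
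place, and that $d$ is not a prime power. Then there exists
$c = c(d) > 0$ such that
$\hat h_f(\alpha) \ge [K(\alpha) : K]^{-1 + c}$ for all but finitely
many $\alpha \in \Ksolv$.
\end{thm}

Finally, for most $f$ the constant in Theorem~\ref{thm:main} grows
linearly with the height of $f$, as the dynamical version of Lang's
conjecture~\cite[Conjecture~4.98]{Sil07} suggests.

\begin{thm}\label{thm:uniform}
Let $d \ge 3$ and $\varepsilon > 0$. There exists
$C = C(d, \varepsilon) > 0$ such that the following holds for all large
$H$. Among the $f \in \ZZ[T]$ of degree $d$ with coefficients in
$[-H, H]$, a proportion of at least $1 - \varepsilon$ satisfy
\[
    \hat h_f(\alpha) \ge \frac{C \log H}{[\QQ(\alpha) : \QQ]}
\]
for all wandering $\alpha \in \QQ^{\mathrm{solv}}$.
\end{thm}

\subsection{Context and motivation: small points and their Galois groups}

The central open problem on small canonical heights is the following;
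see~\cite[Conjecture~3.25]{Sil07}. For $f = T^2$ it is Lehmer's problem.

\begin{conj}[Dynamical Lehmer Conjecture]\label{conj:lehmer}
For every $f \in K[T]$ of degree at least $2$, the function $\mf$ has a
positive lower bound on the set of wandering points of $\Kbar$.
\end{conj}

For general $f$, Baker's count of small points~\cite{Bak06} gives
$\hat h_f(\alpha) \ge \exp(-CD\log 2D)$ for wandering $\alpha$ of degree
$D$. Much better bounds are available for polynomials that lift a
Frobenius map. Habegger and Schmidt~\cite{HS26} obtained $C/D^2$ for a
class of hyperbolic postcritically finite polynomials of prime power
degree. Mello~\cite{Mel26} obtained $D^{-1-o(1)}$ for monic integral $f$
of degree $d = p^r$ that are congruent to $T^d + c$ modulo $p$. These
classes contain no mildly degenerate polynomial.

Another line of work restricts the Galois group of the point. The Weil
height has a gap above $0$ on abelian extensions~\cite{AD00, AZ00}, a
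fact known as the Bogomolov property. Cangini~\cite{Can26}, whose paper
is our starting point, proved such a gap for the algebraic integers of
the cyclotomic closure of $K$, when $f = T^2 + c$ is postcritically
finite and $2$ is unramified in $K$. Looper~\cite{Loo21} had treated the
maximal abelian extension for polynomials with a superattracting cycle
and a place of bad reduction. Ferraguti and Pagano~\cite{FP26} have
since settled the abelian case for all rational maps. For the Weil
height, Amoroso and David~\cite{AD99} proved Lehmer's bound when
$\QQ(\alpha)/\QQ$ is Galois.

The abelian arguments rest on a congruence between a point and one of
its conjugates that holds at every prime above a given one. Solvable
extensions offer no such congruence, and we saw that the Bogomolov
property fails on $\Ksolv$ when $d \in \{3, 4\}$. We use a place of bad
reduction instead. That such a place forces small points to ramify was
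exploited by Pottmeyer~\cite{Pot15} and by Plessis and
Sahoo~\cite{PS25}.

We do not prove Conjecture~\ref{conj:lehmer} for points whose Galois
groups involve arbitrarily large alternating groups, and the method says
nothing about quadratic polynomials. We do not know whether $\Ksolv$ has
the Bogomolov property for the polynomials of Theorem~\ref{thm:beyond}.

\subsection{Proof strategy}

Let $\alpha$ be a solvable point of large degree $D$ whose height is not
much larger than $1/D$. The aim is to show that
$[K(\alpha) : K(f(\alpha))] = d$. Then $f(\alpha)$ has the same value of
$\mf$ and smaller degree, and we can descend to bounded degree. Since
$e > d/2$, it is enough to rule out small points with
$[K(\alpha) : K(f(\alpha))] < e$.

Just outside the $v$-adic unit disk, $f$ behaves like $T^e$. A conjugate
of $\alpha$ that stays there for $k$ steps has ramification index at
least about $e^k$. Such conjugates are rare, but equidistribution shows
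that they exist. If $[K(\alpha) : K(f(\alpha))] < e$, much of their
ramification must already be present in $f^k(\alpha)$. We choose an
inertia element $\sigma$ that has long orbits on these conjugates of
$f^k(\alpha)$ and yet fixes almost all conjugates of $\alpha$.

We then apply an energy inequality to the blocks of imprimitivity of
$G(\alpha)$. Consider a typical rare conjugate $x$. A small block
through $x$ cannot be stable under $\sigma$, because its image under
$f^k$ would contain too large a cluster of $v$-adically close points. A
large block through $x$ consists mostly of fixed points of $\sigma$.
Between the two sizes we find a primitive group in which $\sigma$ is
nontrivial but moves few points. Such a group involves a large
alternating group.

The energy inequality is a variant of the quantitative equidistribution
theorem of Favre and Rivera-Letelier~\cite{FRL06}. Clusters of ramified
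conjugates are also compared with a discriminant in~\cite{Mel26}. The
use of fixed points of inertia to obstruct solvability goes back to
Zariski~\cite{Zar26}.

\subsection{Outline}

Section~\ref{sec:local} describes the dynamics of $f$ at $v$ and the
action of inertia. Section~\ref{sec:energy} proves the energy inequality
and its two consequences, on equidistribution and on clusters.
Section~\ref{sec:groups} contains the group theory. The theorems are
proved in Section~\ref{sec:proofs}.

\section{Disks and ramification}\label{sec:local}

From now on, $f$ degenerates mildly at $v$. For each place $w$ of $K$,
let $|\cdot|_w$ extend the usual real or $p$-adic absolute value of
$\QQ$, and fix an embedding of $\Kbar$ into the completion $\CC_w$ of
$\overline{K_w}$. We write $|\cdot| = |\cdot|_v$. A \textit{disk} is a
set $\DD(a, r) = \{x \in \CC_v : |x - a| \le r\}$ with $r > 0$.

We use the following consequences of the theory of Newton polygons;
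see~\cite[Chapter~3]{Ben19}. Let $g \in \CC_v[T]$ be nonconstant and let
$V$ be a disk with radius in $|\CC_v^\times|$. Then $g^{-1}(V)$ is a
finite disjoint union of disks, its \textit{components}. Each component
$\DD(a, r)$ is mapped onto $V$ with some degree $q$, and these degrees
add up to $\deg g$. If $g(a + T) = \sum b_jT^j$, then $q$ is the largest
$j \ge 1$ for which $|b_j|r^j$ is maximal, and $V$ has radius
$|b_q|r^q$. If $p \nmid q$, the component contains exactly $q - 1$ zeros
of $g'$, counted with multiplicity.

\subsection{Auxiliary lemmas}

Exactly $d - e$ roots of $f$ have absolute value greater than $1$. Let
$R > 1$ be the largest absolute value of a root and put
\[
    R_2 = |a_d|R^d = \max_j |a_j|R^j.
\]
Then $R < R^e \le R_2 \le R^{d-1}$. In particular $R \le |a_d|^{-1}$ and
$R_2/R \le |a_d|^{-d}$. If $|x| > R$, then
$|f(x)| = |a_d||x|^d > \max\{|x|, R_2\}$. So a forward orbit meets the
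annulus $R < |x| \le R_2$ at most once. Let $R_1 \in (R, R_2]$ be the
largest number such that no forward orbit of a critical point of $f$
meets $R < |x| < R_1$.

Let $U_0 = \DD(0, R)$, so that $f^{-1}(U_0) \subseteq U_0$. A
\textit{disk of level $t$} is a component $U$ of $f^{-t}(U_0)$, and
$\deg U$ denotes the degree of $f^t \colon U \to U_0$. A disk of level
$t + 1$ lies in a disk of level $t$ and is mapped by $f$ onto a disk of
level $t$. The local canonical height at $w$ is
$\hat\lambda_w(x) = \lim_n d^{-n}\log^+|f^n(x)|_w$.

\begin{lemma}\label{lemma:disks}
Let $t \ge 0$ and let $U = \DD(a, r)$ be a disk of level $t$.
\begin{itemize}
    \item[(i.)] We have $\deg U \le (d-1)^t$ and $r \ge R(R/R_2)^t$.
    \item[(ii.)] If $r \le r' < r(R_1/R)^{1/\deg U}$, then $\DD(a, r')$
    meets no other disk of level $t$.
    \item[(iii.)] If $x \in \CC_v$ lies in no disk of level $t$, then
    $\hat\lambda_v(x) \ge d^{-t-1}\log(R_2/R)$.
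\end{itemize}
\end{lemma}

\begin{proof}
The set $f^{-1}(U_0)$ contains $0$ and a root of absolute value $R$. It
differs from $U_0$, because $f(U_0) = \DD(0, R_2)$. Hence it is not a
disk, and $f$ has degree at most $d - 1$ on each disk of positive level.
Moreover, $f$ is $(R_2/R)$-Lipschitz on $U_0$. This proves (i.).

For (ii.), take $R' \in |\CC_v^\times|$ with $R < R' < R_1$. Let $U'$ be
the component of $f^{-t}(\DD(0, R'))$ that contains $U$, and let $q$ be
its degree. Let $q_1, \dots, q_n$ be the degrees of the disks of level
$t$ in $U'$, so that $\sum q_j = q$. All these degrees are products of
integers at most $d$, hence prime to $p$. By the choice of $R_1$, every
critical point of $f^t$ in $U'$ lies in a disk of level $t$. Thus
$\sum (q_j - 1) = q - 1$, which gives $n = 1$ and $q = \deg U$. It
follows that $U'$ has radius $r(R'/R)^{1/q}$. Now let $R'$ tend to
$R_1$.

For (iii.), the point $y = f^t(x)$ satisfies $|y| > R$, so
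\[
    d^t\hat\lambda_v(x) = \hat\lambda_v(y)
    = \log|y| + \frac{\log|a_d|}{d-1} > \frac{\log(R_2/R)}{d-1}.
    \qedhere
\]
\end{proof}

Let $\mu$ be the equilibrium measure of $f$ on the Berkovich line over
$\CC_v$; see~\cite[Chapter~10]{BR10}. For a finite union of disks $E$,
we write $\mu(E)$ for the mass of the corresponding union of closed
Berkovich disks. Since $\mu(U_0) = 1$ and $f^*\mu = d\mu$, every disk
$U$ of level $t$ satisfies
\begin{equation}\label{eqn:mass}
    \mu(U) = d^{-t}\deg U \le (1 - 1/d)^t.
\end{equation}
These masses add up to $1$, and $\mu(f^{-1}(U)) = \mu(U)$.

\subsection{Regular disks}

Let $I \subset \Gal(\overline{K_v}/K_v)$ be the inertia group. It acts
isometrically on $\CC_v$ and permutes the disks of each level. Choose
$\tau \in I$ whose image generates the tame quotient topologically. For
a prime $\ell \mid e$, let $\tau_\ell$ be the $\ell$-primary component
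of $\tau$ in the procyclic group that $\tau$ generates. The orbits of
$\tau_\ell$ on $\overline{K_v}$, and on the disks of a given level, have
$\ell$-power length.

Call a disk \textit{critical} if it contains a critical point of $f$.
For $1 \le i \le t$, let $\Reg_{i,t}$ be the set of $x \in f^{-t}(U_0)$
such that none of $x, f(x), \dots, f^{t-i}(x)$ lies in a critical disk
of level $i$. It is a union of disks of level $t$, which we call the
disks of $\Reg_{i,t}$. By~\eqref{eqn:mass},
\begin{equation}\label{eqn:regular}
    \mu(\Reg_{i,t}) \ge 1 - td(1 - 1/d)^i.
\end{equation}

\begin{lemma}\label{lemma:regular}
Let $U$ be a disk of $\Reg_{i,t}$. Then $\deg U \le d^i$. If $Q$ is a
power of $\ell$ with $\ell Q > d^i$, then $\tau_\ell^Q(U) = U$.
\end{lemma}

\begin{proof}
For $0 \le j \le t - i$, let $V_j$ be the disk of level $i$ that
contains $f^j(U)$. It is not critical and $p > d$, so $f$ is injective
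on $V_j$. Hence $\deg U = \deg V_{t-i} \le d^i$. There are at most $d^i$
disks of level $i$, so $\tau_\ell^Q$ stabilizes each of them. We have
$f^{t-i}(U) = V_{t-i}$ and $f^j(U) = V_j \cap f^{-1}(f^{j+1}(U))$. By
descending induction on $j$, the element $\tau_\ell^Q$ stabilizes every
$f^j(U)$.
\end{proof}

\subsection{Ramified disks}

Let $z$ be a root of $f$ whose absolute value $r_0$ is minimal subject
to $r_0 > 1$. Since $|a_j|r_0^j \le r_0^e$ for all $j$, we have
\begin{equation}\label{eqn:monomial}
    |f(x) - a_ex^e| < |x|^e \qquad \text{for } 1 < |x| < r_0.
\end{equation}
Fix $t_0 \ge 1$ with $r_0^{e^{t_0}} > R$, and let $W$ be the disk of
level $t_0$ that contains $z$. The image of $\DD(0, r_0)$ under
$f^{t_0}$ is not contained in $U_0$. So $0 \notin W$, and all points of
$W$ have absolute value $r_0$. Fix also positive integers $u, u'$ with
$r_0 = |\varpi|^{-u/u'}$, where $\varpi$ is a uniformizer of $K_v$.

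For $k \ge 0$, put
\[
    r_k = r_0^{1/e^k}
    \quad\text{and}\quad
    X_k = \DD(0, r_k) \cap f^{-k}(W).
\]
By~\eqref{eqn:monomial}, the disk $\DD(0, r_k)$ is a component of
$f^{-k}(\DD(0, r_0))$ of degree $e^k$. So $X_k$ is a union of disks of
level $k + t_0$, its points have absolute value $r_k$, and
$f(X_{k+1}) = X_k$. If $E$ is a union of disks of level $t \ge t_0$,
then
\begin{equation}\label{eqn:Xk}
    \mu(X_k \cap f^{-k}(E)) = (e/d)^k \mu(W \cap E).
\end{equation}

\begin{lemma}\label{lemma:kummer}
Let $k \ge 1$ and $x \in X_k \cap \overline{K_v}$. If
$[K_v(x) : K_v(f(x))] \ne e$, then there is a prime $\ell \mid e$ such
that the $\tau_\ell$-orbit of $f^k(x)$ has at least $2^{k-1}/u$
elements.
\end{lemma}

\begin{proof}
Put $x_j = f^{k-j}(x) \in X_j$ for $0 \le j \le k$. For $\rho \in I$,
let $\chi_j(\rho)$ be the residue class of $\rho(x_j)/x_j$. This defines
a tame character of $I$ that depends only on $r_j$. Its order is the
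prime-to-$p$ part of the order of $r_j$ modulo $|K_v^\times|$;
see~\cite[\S1]{Ser72}. Thus $\chi_j^e = \chi_{j-1}$, and for
$\ell \mid e$ the order of $\chi_j(\tau_\ell)$ is a power of $\ell$ that
is at least $\ell^j/u$.

Let $j \ge 1$. The polynomial $(f(x_jT) - x_{j-1})/(a_ex_j^e)$ reduces
to the separable polynomial $T^e - 1$. Hence $f(T) - x_{j-1}$ has
exactly $e$ roots of absolute value $r_j$, and their quotients by $x_j$
have distinct residues. This has two consequences. First,
$[K_v(x) : K_v(f(x))] \le e$. Second, if $\rho \in I$ fixes $x_{j-1}$
and $\chi_j(\rho) = 1$, then $\rho$ fixes $x_j$.

Suppose that for every $\ell \mid e$ the $\tau_\ell$-orbit of $x_0$ has
fewer than $2^{k-1}/u$ elements. Fix $\ell \mid e$ and let $q$ be the
order of $\chi_{k-1}(\tau_\ell)$. Then $q > 1$, and $\rho = \tau_\ell^q$
fixes $x_0$. As $\chi_j(\rho) = 1$ for $j \le k - 1$, induction shows
that $\rho$ fixes $x_{k-1} = f(x)$. Since $\chi_k^e = \chi_{k-1}$ and
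$q > 1$, the order of $\chi_k(\rho)$ is the largest power of $\ell$
dividing $e$. This holds for all $\ell \mid e$, so $\chi_k$ takes at
least $e$ values on the stabilizer of $f(x)$ in $I$. Therefore
$[K_v(x) : K_v(f(x))] = e$.
\end{proof}

\section{Equidistribution and energy inequality}\label{sec:energy}

We need to control how the Galois conjugates of an arbitrary finite set
of small points are distributed among the disks of a given level. We
keep track of the dependence on $f$ for the sake of
Theorem~\ref{thm:uniform}. Put $n_w = [K_w : \QQ_w]/[K : \QQ]$ and let
$h(f)$ be the Weil height of $(1 : a_0 : \dots : a_d)$.

\subsection{Local estimates}

For distinct $x, y \in \CC_w$, the Green function of $f$ is
\[
    g_w(x, y) = -\log|x - y|_w + \hat\lambda_w(x) + \hat\lambda_w(y)
    - \frac{\log|a_d|_w}{d-1}.
\]
For a finite set $\Delta \subset \CC_w$, let $g_w(\Delta)$ be the sum of
$g_w(x, y)$ over the ordered pairs of distinct points of $\Delta$. The
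next lemma is Baker's estimate~\cite{Bak06} with the dependence on $f$
made explicit. The basis used in the proof also appears
in~\cite{BR06, Ben07}.

\begin{lemma}\label{lemma:baker}
There are numbers $b_w \ge 0$ with $\sum_w n_wb_w \ll_d 1 + h(f)$ such
that $g_w(\Delta) \ge -b_w s\log 2s$ for every $\Delta \subset \CC_w$
with $s \ge 1$ elements.
\end{lemma}

\begin{proof}
Let $\epsilon_w$ be $1$ if $w$ is archimedean and $0$ otherwise, and put
\[
    M_w = 4^{\epsilon_w}\max\{1, |a_0|_w, \dots, |a_d|_w\}/|a_d|_w \ge 1.
\]
If $|x|_w > M_w$, then $|f(x)|_w/M_w \ge (|x|_w/M_w)^d$. Hence
$\log|x|_w \le \hat\lambda_w(x) + \log M_w$ for all $x \in \CC_w$.

Write $k = \sum k_jd^j$ in base $d$, let $S_k = \sum k_j$, and put
$P_k = \prod_j (f^j)^{k_j}$. This polynomial has degree $k$ and leading
coefficient $a_d^{(k - S_k)/(d-1)}$. It satisfies
$\log|P_k(x)|_w \le k\hat\lambda_w(x) + S_k\log M_w$. The determinant of
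$(P_k(x))_{0 \le k < s,\, x \in \Delta}$ is the Vandermonde determinant
of $\Delta$ times the product of the leading coefficients. Bounding each
of its $s!$ terms, we find
\[
    -\tfrac12 g_w(\Delta) \le \epsilon_w\log s!
    + \bigl(\log M_w + \log^+|a_d|_w\bigr)\sum_{k < s} S_k.
\]
It remains to note that $\sum_{k<s} S_k \ll_d s\log 2s$ and
$\sum_w n_w\log M_w = \log 4 + h(f)$.
\end{proof}

At $v$ we retain a positive term. Write $y_+ = \max\{y, 0\}$. For
$\Delta \subset \CC_v$ with $s$ elements, define
\[
    \mathcal E_t(\Delta) = \sum_{U \text{ of level } t}
    \frac{\bigl(\#(\Delta \cap U) - 1 - s\mu(U)\bigr)_+^2}{\deg U}.
\]

\begin{lemma}\label{lemma:local-energy}
For all $t \ge 1$ and all $\Delta \subset \CC_v$ with $s \ge 1$
elements,
\[
    g_v(\Delta) \ge \log(R_1/R)\,\mathcal E_t(\Delta)
    - O_d\bigl(\log(R_2/R)\, s\log 2s\bigr).
\]
\end{lemma}

\begin{proof}
Let $[\xi, \xi']$ be the Hsia kernel, which is the infimum of the radii
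of the Berkovich disks containing $\xi$ and $\xi'$. Put
$\gamma = -\log|a_d|/(d-1)$. By~\cite[Chapters~4 and~10]{BR10},
\[
    \int \log[x, \xi]\,d\mu(\xi) = \hat\lambda_v(x) + \gamma,
    \qquad
    \iint \log[\xi, \xi']\,d\mu(\xi)\,d\mu(\xi') = \gamma.
\]
Below, $V$ runs over the disks of radius $r$. For $M$ large,
$\log(M/[\xi, \xi'])$ is the integral of
$\sum_V 1_V(\xi)1_V(\xi')\,dr/r$ over $(0, M)$. Combining these
identities gives
\[
    g_v(x, y) = \int_0^\infty \sum_V
    \bigl(1_V(x) - \mu(V)\bigr)\bigl(1_V(y) - \mu(V)\bigr)\frac{dr}{r}.
\]
Thus $g_v(\Delta) = \int_0^\infty \sum_V J(V)\,dr/r$, where, with
$n = \#(\Delta \cap V)$,
\[
    J(V) = n(n-1) - 2(s-1)n\mu(V) + s(s-1)\mu(V)^2.
\]
If $r > R$, then $\mu(V)$ is $0$ or $1$, and $J(V) \ge 0$. In general,
put $\nu = (s-1)\mu(V)$. Then
\begin{equation}\label{eqn:J}
    J(V) \ge (n - \nu)^2 - n \ge (n - 1 - \nu)_+^2 - 2n\min\{1, \nu\}.
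\end{equation}
Indeed, the middle term is at least $-n$ and at least $-2n\nu$, which
settles the case $n < 1 + \nu$. If $n \ge 1 + \nu$, it differs from
$(n - 1 - \nu)^2$ by $n - 1 - 2\nu \ge -\nu \ge -n\min\{1, \nu\}$.

We integrate~\eqref{eqn:J} over $0 < r \le R$. Let $U$ be a disk of
level $t$. The disks $V \supseteq U$ in Lemma~\ref{lemma:disks}(ii.) lie
in $U_0$ and satisfy $\mu(V) = \mu(U)$. Their radii fill an interval of
logarithmic length $\log(R_1/R)/\deg U$, and different $U$ give
different $V$. So the first term on the right of~\eqref{eqn:J}
contributes at least $\log(R_1/R)\,\mathcal E_t(\Delta)$.

By Lemma~\ref{lemma:disks}(i.), a disk of radius at most $R(R/R_2)^j$
either lies in a disk of level $j$ or meets none. Its mass is therefore
at most $(1 - 1/d)^j$. So the second term contributes, in absolute
value, at most
\[
    2s\log(R_2/R)\sum_{j \ge 0}\min\{1, s(1 - 1/d)^j\}
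    \ll_d \log(R_2/R)\, s\log 2s. \qedhere
\]
\end{proof}

\subsection{Equidistribution and clusters}

Put $\Lambda = n_v\log(R_1/R) > 0$, and fix a number $A$ with
\begin{equation}\label{eqn:A}
    A \ge \max\bigl\{t_0,\; u,\; (1 + h(f))/\Lambda\bigr\}.
\end{equation}
In the rest of the paper, implied constants depend only on $d$ and $A$.
For a finite set $\Delta \subset \Kbar$, the symbol $\Avg$ denotes the
average over its images $\Delta'$ under $\Gal(\Kbar/K)$.

\begin{prop}\label{prop:energy}
Let $\Delta \subset \Kbar$ consist of $s \ge 1$ points of canonical
height at most $\omega\Lambda$, and let $1 \le i \le t$.
\begin{itemize}
    \item[(i.)] We have
    \[
        \Avg \sum_{U \text{ of level } t}
        \left|\frac{\#(\Delta' \cap U)}{s} - \mu(U)\right|
        \ll d^{t/2}\left(\omega + \frac{\log 2s}{s}\right)^{1/2}.
    \]
    \item[(ii.)] Let $P \ge 2 + 2sd^{i-t}$. Let $N(\Delta')$ be the
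    number of points of $\Delta'$ that lie in a disk of $\Reg_{i,t}$
    containing at least $P$ points of $\Delta'$. Then
    \[
        \Avg \frac{N(\Delta')}{s} \ll \frac{d^i(s\omega + \log 2s)}{P}.
    \]
\end{itemize}
\end{prop}

\begin{proof}
The product formula gives
\[
    \sum_w n_w \Avg g_w(\Delta')
    = 2(s-1)\sum_{x \in \Delta}\hat h_f(x) \le 2s^2\omega\Lambda.
\]
Apply Lemma~\ref{lemma:local-energy} at $v$ and Lemma~\ref{lemma:baker}
at all other places. Since $n_v\log(R_2/R) \le d\,h(f)$, we obtain
\begin{equation}\label{eqn:energy}
    \Avg \mathcal E_t(\Delta') \ll s^2\omega_1,
    \qquad\text{where } \omega_1 = \omega + \frac{\log 2s}{s}.
\end{equation}

Write $n(U) = \#(\Delta' \cap U)$. There are at most $d^t$ disks of
level $t$, and their degrees add up to $d^t$. By the Cauchy--Schwarz
inequality and~\eqref{eqn:energy},
\[
    \Avg\sum_U \left(\frac{n(U)}{s} - \mu(U)\right)_+
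    \le \frac{d^t + (d^t\Avg\mathcal E_t(\Delta'))^{1/2}}{s}
    \ll d^t\omega_1 + (d^t\omega_1)^{1/2}.
\]
The sum $\sum_U(\mu(U) - n(U)/s)$ is the proportion of points of
$\Delta'$ that lie in no disk of level $t$. All local heights are
nonnegative, so by Lemma~\ref{lemma:disks}(iii.) its average is at most
$d^{t+1}\omega$. This proves (i.) when $d^t\omega_1 \le 1$. Otherwise
(i.) holds because its left side is at most $2$.

A disk $U$ that contributes to $N(\Delta')$ has $\deg U \le d^i$ by
Lemma~\ref{lemma:regular}. Hence $n(U) - 1 - s\mu(U) \ge n(U)/2$, and
$U$ contributes at least $Pn(U)/(4d^i)$ to $\mathcal E_t(\Delta')$. So
$N(\Delta') \le 4d^i\mathcal E_t(\Delta')/P$, and (ii.) follows
from~\eqref{eqn:energy}.
\end{proof}

\section{Permutation groups}\label{sec:groups}

Let a finite group $G$ act transitively on a set $Z$. A \textit{block
system} is a $G$-invariant partition of $Z$. Its blocks have equal size,
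and the stabilizer of a block is transitive on that block. Suppose that
$\mathcal B'$ strictly refines $\mathcal B$ and that no block system
lies strictly between them. Then the stabilizer of
$\Delta \in \mathcal B$ acts primitively on the blocks of $\mathcal B'$
contained in $\Delta$.

We need the following theorem, which relies on the classification of
finite simple groups.

\begin{thm}[Liebeck--Saxl, {\cite[Theorem~2]{LS91}}]\label{thm:LS}
Let $\Gamma$ be a finite primitive permutation group with a nontrivial
element that moves less than a third of the points. Then
$\Alt(m)^r \le \Gamma \le \Sym(m) \wr \Sym(r)$ for some $m \ge 5$ and
$r \ge 1$. The action is the product action on $r$-tuples of $k$-element
subsets of $\{1, \dots, m\}$, for some $1 \le k < m$.
\end{thm}

\begin{lemma}\label{lemma:alternating}
Suppose that a nontrivial element of a finite primitive group $\Gamma$
moves a proportion at most $\theta < 1/3$ of the points. Then $\Gamma$
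contains $\Alt(m)$ for some $m \ge 1/\theta$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:LS}. An element that permutes the $r$ factors
nontrivially moves at least half of the points. So our element lies in
$\Sym(m)^r$, and one of its components sends some $a$ to $b \ne a$. That
component moves every $k$-element subset containing $a$ but not $b$.
Hence $\theta \ge k(m-k)/(m(m-1)) \ge 1/m$.
\end{proof}

\begin{lemma}\label{lemma:closed}
Let $m > \max\{4, d\}$ and $\alpha \in \Kbar$. Then $\alpha \in \Km$ if
and only if $f(\alpha) \in \Km$.
\end{lemma}

\begin{proof}
The kernel of the surjection $G(\alpha) \to G(f(\alpha))$ embeds into a
product of copies of $\Sym(d)$. A simple subquotient of a group
extension is a subquotient of the kernel or of the quotient, and
$\Alt(m)$ is not a subquotient of $\Sym(d)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

The four theorems of the introduction rest on the dichotomy below. Put
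\[
    \eta = \frac{\log(1 + 1/d)}{200\log d}
    \quad\text{and}\quad
    \delta = \frac{\eta}{2d\log d}.
\]

\begin{thm}\label{thm:technical}
There exists $D_0 = D_0(d, A)$ with the following property. Let
$\alpha \in \Kbar$ have degree $D \ge D_0$ over $K$, and suppose that
$\hat h_f(\alpha) \le \Lambda D^{-1+\eta}$. Then at least one of the
following holds.
\begin{itemize}
    \item[(a.)] Some $K$-conjugate $x$ of $\alpha$ satisfies
    $[K_v(x) : K_v(f(x))] = e$.
    \item[(b.)] The group $G(\alpha)$ has a subquotient $\Alt(m)$ with
    $m \ge D^\delta$.
\end{itemize}
\end{thm}

\begin{proof}
Assume that (a.) fails. Let $Z$ be the set of $K$-conjugates of
$\alpha$. The \textit{density} of a subset of $Z$ is its cardinality
divided by $D$. We take $D$ large in terms of $d$ and $A$, and the
notation $o(\cdot)$ refers to $D \to \infty$ with $d$ and $A$ fixed. Put
$\omega = D^{-1+\eta}$ and $L = \log D/\log d$, and set
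\[
    i = \lceil \eta L\rceil, \qquad
    k = \lfloor L/20\rfloor, \qquad
    t_1 = \lfloor L/4\rfloor, \qquad
    t_2 = \lfloor L\rfloor - 5i.
\]
Note that $\eta < 1/200$, $D\omega \le d^i$ and $L = o(d^i)$. Let
$\pi = \mu(X_k) = (e/d)^k\mu(W)$. We have $\mu(W) \ge d^{-t_0}$,
$2e \ge d + 1$ and $(1 + 1/d)^{L/20} = d^{10\eta L}$. Therefore
\begin{equation}\label{eqn:pi}
    1 \ge \pi \gg 2^{-k}d^{10i} \ge D^{-1/20}.
\end{equation}

\textsc{Step 1: Conjugates with long orbits.}
The set $E = X_k \cap f^{-k}(\Reg_{i,t_1})$ is a union of disks of level
$k + t_1$. By~\eqref{eqn:regular} and~\eqref{eqn:Xk}, it has mass
$(1 - o(1))\pi$. By Proposition~\ref{prop:energy}(i.), the density of
$Z \cap E$ differs from this mass by
\[
    O\bigl((d^{k + t_1}\omega)^{1/2}\bigr) = O(D^{-1/3}) = o(\pi).
\]
Lemma~\ref{lemma:kummer} applies to every point of $Z \cap E$. So there
are a prime $\ell \mid e$ and a set $Y \subseteq Z \cap E$ of density at
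least $\pi/(2d)$ such that, for all $x \in Y$, the $\tau_\ell$-orbit of
$f^k(x)$ has at least $2^{k-1}/u$ elements. Let $Q$ be the power of
$\ell$ with $d^{8i} \le Q < \ell d^{8i}$, and put
\[
    \sigma = \tau_\ell^Q.
\]
It acts on $Z$ as an element of $G(\alpha)$.

\textsc{Step 2: The points moved by $\sigma$ have density
$O(L(1 - 1/d)^i)$.}
We first bound the density of $Z \setminus \Reg_{i,t_2}$. By
Proposition~\ref{prop:energy}(i.), the points of $Z$ that lie in no disk
of level $t_2$ have density $O((d^{t_2}\omega)^{1/2}) = O(d^{-2i})$. Let
$0 \le j \le t_2 - i$. The Galois orbit $f^j(Z)$ has between $d^{6i}$
and $D$ elements, and their height is at most $d^{-5i}\Lambda$. Apply
Proposition~\ref{prop:energy}(i.) to this orbit at level $i$. Together
with~\eqref{eqn:mass}, it shows that the proportion of its points in
critical disks of level $i$ is
\[
    O\bigl((1 - 1/d)^i + d^{-2i}\bigr) = O\bigl((1 - 1/d)^i\bigr).
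\]
The fibres of $Z \to f^j(Z)$ have equal size. Summing over $j$, we see
that $Z \setminus \Reg_{i,t_2}$ has density $O(L(1 - 1/d)^i)$.

Now let $x \in Z \cap \Reg_{i,t_2}$ be moved by $\sigma$. Its
$\tau_\ell$-orbit has more than $Q$ elements. Let $Q_0$ be the largest
power of $\ell$ not exceeding $d^i$. The orbit of $x$ under
$\tau_\ell^{Q_0}$ has more than $d^{7i}$ elements, and by
Lemma~\ref{lemma:regular} they lie in a single disk of $\Reg_{i,t_2}$.
Since $Dd^{i - t_2} \le d^{6i+1}$, Proposition~\ref{prop:energy}(ii.)
applies to $Z$ with $P = d^{7i}$. It shows that such $x$ have density
$O(d^{-5i})$. This completes the step.

\smallskip
Choose a maximal chain of block systems for the action of $G(\alpha)$ on
$Z$. As $1 \le d^{t_1} < D$, it has two consecutive members
$\mathcal B'$ and $\mathcal B$ such that the blocks of $\mathcal B'$
have at most $d^{t_1}$ elements and those of $\mathcal B$ have more than
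$d^{t_1}$ elements.

\textsc{Step 3: Small blocks.}
Let $Y_1$ be the set of $x \in Y$ whose block $\Delta \in \mathcal B'$
is stable under $\sigma$. We claim that $Y_1$ has density $o(\pi)$.

For such $x$, the set $f^k(\Delta)$ contains the $\sigma$-orbit of
$f^k(x)$. This orbit has at least $P = 2^{k-1}/(uQ)$ elements. Since
$f^k(x) \in \Reg_{i,t_1}$, Lemma~\ref{lemma:regular} shows that it lies
in a single disk of $\Reg_{i,t_1}$. By~\eqref{eqn:pi} we have
$P \gg 2^kd^{-8i} \gg d^{2i}/\pi$, and in particular $P \ge 2 + 2d^i$.

As $\Delta$ runs over $\mathcal B'$, the sets $f^k(\Delta)$ run evenly
over the Galois conjugates of one set. That set has $s \le d^{t_1}$
points, of height at most $d^k\omega\Lambda$, and $sd^k\omega \le 1$.
The fibres of $\Delta \to f^k(\Delta)$ have equal size, because the
stabilizer of $\Delta$ is transitive on it. Hence
Proposition~\ref{prop:energy}(ii.) bounds the density of $Y_1$ by
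\[
    O(d^iL/P) = O(Ld^{-i}\pi) = o(\pi).
\]

\textsc{Step 4: Large blocks.}
Put $\theta = (1 - 1/d)^{i/2}$, so that
$\theta \le \exp(-i/(2d)) \le D^{-\delta}$. Call a block of $\mathcal B$
\textit{heavy} if $\sigma$ moves a proportion greater than $\theta$ of
its points. By Step~2, the proportion of heavy blocks is
$O(L\theta) = o(1)$. Proposition~\ref{prop:energy}(i.), applied to a
block of $\mathcal B$ at level $k + t_0$, gives
\[
    \frac{1}{\#\mathcal B}\sum_{\Delta \in \mathcal B}
    \left|\frac{\#(\Delta \cap X_k)}{\#\Delta} - \pi\right|
    \ll \bigl(d^{k - t_1}L\bigr)^{1/2}
    \ll L^{1/2}D^{-1/10} = o(\pi).
\]
So the set $Y_2$ of points of $Z \cap X_k$ that lie in heavy blocks has
density $o(\pi)$.

\textsc{Step 5: Conclusion.}
By Steps~1, 3 and~4, there exists $x \in Y \setminus (Y_1 \cup Y_2)$.
Let $\Delta \in \mathcal B$ be its block. It is not heavy, so it
contains a fixed point of $\sigma$ and is stable under $\sigma$. The
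stabilizer of $\Delta$ induces a primitive group on the blocks of
$\mathcal B'$ contained in $\Delta$. The image of $\sigma$ in this group
is nontrivial, since it moves the block of $x$. A block moved by
$\sigma$ consists of moved points, so $\sigma$ moves a proportion at
most $\theta$ of these blocks. Lemma~\ref{lemma:alternating} now gives
(b.).
\end{proof}

\begin{prop}\label{prop:irreducible}
Let $m \ge 5$. There exists $D_1 = D_1(d, A, m)$ such that the following
holds. If $\beta \in \Km$ has degree $D \ge D_1$ over $K$ and
$\mf(\beta) \le \Lambda D^\eta$, then $f(T) - \beta$ is irreducible over
$K(\beta)$.
\end{prop}

\begin{proof}
We may increase $m$ and assume $m > d$. If $f(T) - \beta$ is reducible,
it has a root $\alpha$ with $[K(\alpha) : K(\beta)] \le d/2 < e$. The
degree $D'$ of $\alpha$ over $K$ lies between $D$ and $dD$. Hence
$\mf(\alpha) \le \mf(\beta) \le \Lambda (D')^\eta$, and
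Theorem~\ref{thm:technical} applies to $\alpha$ if $D_1 \ge D_0$. Every
conjugate $x$ of $\alpha$ satisfies
$[K_v(x) : K_v(f(x))] \le [K(x) : K(f(x))] < e$, which excludes (a.). By
Lemma~\ref{lemma:closed} we have $\alpha \in \Km$, which excludes (b.)
if $D_1^\delta \ge m$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}}
\label{subsec:descent}

Choose $D_2 \ge D_1$ with $\Lambda D_2^\eta \ge dB$. Let
$\alpha \in \Km$ satisfy $\mf(\alpha) \le B$, and suppose that its
degree is at least $dD_2$. Then $\beta = f(\alpha)$ lies in $\Km$, has
degree at least $D_2$, and satisfies $\mf(\beta) \le dB$.
Proposition~\ref{prop:irreducible} gives $[K(\alpha) : K(\beta)] = d$,
and therefore $\mf(\beta) = \mf(\alpha)$.

The degree decreases at each such step. So for every $\alpha \in \Km$
with $\mf(\alpha) \le B$ there is $n \ge 0$ such that
$\beta = f^n(\alpha)$ satisfies
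\begin{equation}\label{eqn:descent}
    [K(\beta) : K] < dD_2, \qquad
    [K(\alpha) : K(\beta)] = d^n, \qquad
    \mf(\beta) = \mf(\alpha).
\end{equation}
Since $\hat h_f - h$ is bounded, Northcott's theorem leaves only
finitely many possibilities for $\beta$. This proves
Theorem~\ref{thm:finite}. For $m = 5$ and $B = 1$, it shows that the
positive values of $\mf$ on $\Ksolv$ are bounded away from $0$. This is
Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:beyond}}

Take $c = \eta/2$, and suppose that infinitely many $\alpha \in \Ksolv$
violate the bound. By Northcott's theorem their degrees are unbounded.
If the degree of $\alpha$ is large enough, then
Theorem~\ref{thm:technical} applies to $\alpha$ and
Proposition~\ref{prop:irreducible} applies to $\beta = f(\alpha)$.
Alternative (b.) is impossible because $G(\alpha)$ is solvable. After
replacing $\alpha$ by a conjugate, we may thus assume that
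$[K_v(\alpha) : K_v(\beta)] = d - 1$.

Consider the Galois group of the irreducible polynomial $f(T) - \beta$
over $K(\beta)$. It is solvable, since all the roots are conjugates of
$\alpha$. It is transitive on the $d$ roots, and it has a decomposition
subgroup with orbits of sizes $1$ and $d - 1$. So it is doubly
transitive, hence primitive. A solvable primitive group has prime power
degree, which contradicts the hypothesis on $d$. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

By Dickman's theorem~\cite{Dic30}, there is $\kappa \in (0, 1)$,
depending only on $\varepsilon$, such that for large $H$ at most a
proportion $\varepsilon/2$ of the integers in $[1, H]$ have no prime
factor above $H^\kappa$. The proportion of $f$ for which some prime
$p > H^\kappa$ satisfies $p^2 \mid a_d$ or $p \mid \gcd(a_d, a_{d-1})$
is $O(H^{-\kappa})$. So it suffices to treat those $f$ for which some
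prime $p > H^\kappa > d$ divides $a_d$ exactly once and does not divide
$a_{d-1}$.

At this prime, $e = d - 1$, $R = r_0 = p$ and $R_2 = p^{d-1}$, and we
may take $t_0 = u = 1$. Of the critical points of $f$, exactly $d - 2$
lie in the unit disk, which $f$ maps to itself. The remaining one, say
$y$, has $|y| = p$, and $a_dy + a_{d-1}$ has the same residue as the
unit $a_{d-1}/d$. Hence $|f(y)| = R_2$. It follows that $R_1 = R_2$ and
\[
    \Lambda = (d-2)\log p \ge \kappa\log H.
\]
As $h(f) \le \log H$, condition~\eqref{eqn:A} holds with $A = 2/\kappa$.

Let $\alpha \in \QQ^{\mathrm{solv}}$ be wandering. We must show that
$\mf(\alpha) \gg \Lambda$, and we may assume $\mf(\alpha) \le \Lambda$.
Apply the descent of Section~\ref{subsec:descent} with $m = 5$ and
$B = \Lambda$. Then $D_2$ can be chosen in terms of $d$ and $A$ alone,
and we obtain a wandering $\beta$ that satisfies~\eqref{eqn:descent}.

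Let $k$ be the least integer with $e^k \ge dD_2$. Every algebraic point
of $X_k$ has absolute value $p^{1/e^k}$, and hence degree at least
$e^k$. So no conjugate of the set
$\Delta = \{\beta, f(\beta), \dots, f^{s-1}(\beta)\}$ meets $X_k$. This
set has $s$ elements, and Proposition~\ref{prop:energy}(i.) gives
\[
    1 \ll \mu(X_k)
    \ll \left(\frac{d^s\hat h_f(\beta)}{\Lambda}
    + \frac{\log 2s}{s}\right)^{1/2}.
\]
Choosing $s$ large in terms of $d$ and $A$, we find
$\hat h_f(\beta) \gg \Lambda$. Therefore
$\mf(\alpha) = \mf(\beta) \gg \Lambda \ge \kappa\log H$, as required.
\qed

\begin{thebibliography}{FRL06}

\bibitem[AD99]{AD99} F.~Amoroso and S.~David. Le probl\`eme de Lehmer en
dimension sup\'erieure. \emph{J. Reine Angew. Math.} 513 (1999),
145--179.

\bibitem[AD00]{AD00} F.~Amoroso and R.~Dvornicich. A lower bound for the
height in abelian extensions. \emph{J. Number Theory} 80 (2000),
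260--272.

\bibitem[AZ00]{AZ00} F.~Amoroso and U.~Zannier. A relative Dobrowolski
lower bound over abelian extensions. \emph{Ann. Scuola Norm. Sup. Pisa
Cl. Sci. (4)} 29 (2000), 711--727.

\bibitem[Bak06]{Bak06} M.~Baker. A lower bound for average values of
dynamical Green's functions. \emph{Math. Res. Lett.} 13 (2006),
245--257.

\bibitem[BR06]{BR06} M.~Baker and R.~Rumely. Equidistribution of small
points, rational dynamics, and potential theory. \emph{Ann. Inst.
Fourier} 56 (2006), 625--688.

\bibitem[BR10]{BR10} M.~Baker and R.~Rumely. \emph{Potential theory and
dynamics on the Berkovich projective line}. Math. Surveys Monogr. 159,
Amer. Math. Soc., 2010.

\bibitem[Ben07]{Ben07} R.~L.~Benedetto. Preperiodic points of
polynomials over global fields. \emph{J. Reine Angew. Math.} 608 (2007),
123--153.

\bibitem[Ben19]{Ben19} R.~L.~Benedetto. \emph{Dynamics in one
non-archimedean variable}. Grad. Stud. Math. 198, Amer. Math. Soc.,
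2019.

\bibitem[CS93]{CS93} G.~S.~Call and J.~H.~Silverman. Canonical heights
on varieties with morphisms. \emph{Compositio Math.} 89 (1993),
163--205.

\bibitem[Can26]{Can26} A.~Cangini. \emph{A lower bound for the
Call--Silverman height in cyclotomic extensions}. arXiv:2609.01747.

\bibitem[Dic30]{Dic30} K.~Dickman. On the frequency of numbers
containing prime factors of a certain relative magnitude. \emph{Ark.
Mat. Astr. Fys.} 22A, no.~10 (1930), 1--14.

\bibitem[FRL06]{FRL06} C.~Favre and J.~Rivera-Letelier.
\'Equidistribution quantitative des points de petite hauteur sur la
droite projective. \emph{Math. Ann.} 335 (2006), 311--361.

\bibitem[FP26]{FP26} A.~Ferraguti and C.~Pagano.
\emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical
heights}. arXiv:2609.24938.

\bibitem[HS26]{HS26} P.~Habegger and H.~Schmidt. \emph{Dynamical
canonical heights and finite trees}. arXiv:2608.00774.

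\bibitem[LS91]{LS91} M.~W.~Liebeck and J.~Saxl. Minimal degrees of
primitive permutation groups, with an application to monodromy groups of
covers of Riemann surfaces. \emph{Proc. London Math. Soc. (3)} 63
(1991), 266--314.

\bibitem[Loo21]{Loo21} N.~Looper. \emph{A Bogomolov property for the
canonical height of maps with superattracting periodic points}.
Preprint, 2021.

\bibitem[Mel26]{Mel26} J.~Mello. \emph{Dobrowolski-type lower bounds for
canonical heights of polynomials of Frobenius type}. arXiv:2611.32713.

\bibitem[PS25]{PS25} A.~Plessis and S.~Sahoo. \emph{Lower bounds for
heights on some algebraic dynamical systems}. arXiv:2502.03039.

\bibitem[Pot15]{Pot15} L.~Pottmeyer. Heights of points with bounded
ramification. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 14 (2015),
965--981.

\bibitem[Ser72]{Ser72} J.-P.~Serre. Propri\'et\'es galoisiennes des
points d'ordre fini des courbes elliptiques. \emph{Invent. Math.} 15
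(1972), 259--331.

\bibitem[Sil07]{Sil07} J.~H.~Silverman. \emph{The arithmetic of
dynamical systems}. Grad. Texts in Math. 241, Springer, 2007.

\bibitem[Zar26]{Zar26} O.~Zariski. Sull'impossibilit\`a di risolvere
parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di
genere $p>6$ a moduli generali. \emph{Atti Accad. Naz. Lincei Rend. (6)}
3 (1926), 660--666.

\end{thebibliography}

\end{document}
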